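# Purity for configurations of noncollinear points in the projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_n$ be the space of $n$ ordered points in $\mathbb P^2$, no three on a line, up to projective equivalence. For all $n\ge4$ and $0\le i\le\dim X_n$, we show that $H^i(X_n;\mathbb Q)$ is pure of type $(i,i)$ if and only if $i\le 11$. In particular, purity holds in all degrees exactly when $n\le 9$, and we obtain the Betti numbers of $X_8$ and $X_9$.

## 1. Introduction

For $n\ge4$, let $F_n$ be the space of ordered $n$-tuples of points in $\mathbb{CP}^2$ of which no three lie on a line. The group $G=\mathrm{PGL}_3(\mathbb C)$ acts freely, and $F_n\cong G\times X_n$, where $X_n=F_n/G$ is a smooth affine variety of dimension $2n-8$. The group $\mathfrak S_n$ acts by relabeling. Das and O'Connor [DO21] showed that $H^*(F_n;\mathbb Q)\cong H^*(G;\mathbb Q)\otimes H^*(X_n;\mathbb Q)$ equivariantly, so $X_n$ governs the rational cohomology of both $F_n$ and $F_n/\mathfrak S_n$.

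Their main theorem concerns $n=5,6$ (see also [BG19]). They prove that $H^i(X_n;\mathbb Q)$ is pure of Hodge type $(i,i)$, which lets them read off its $\mathfrak S_n$-character from twisted point counts. Bergvall [Ber20] did the same for $n=7$. He asked how far purity persists and suggested that it fails at $n=8$. Kuhrs and Lisitsyn [KL26] recently recorded the case $n=8$ as open, and showed that the top cohomology of $X_n$ is not of Tate type for $n\ge10$.

Our main result decides purity for every $n$ and every degree. Coefficients are rational throughout. Unlike [DO21], we give $H^2(\mathbb P^1)$ weight $2$.

**Theorem 1.1.** *Let $n\ge4$ and $0\le i\le 2n-8$. Then $H^i(X_n)$ is pure of type $(i,i)$ if and only if $i\le11$. More precisely:*

*(a) $\mathrm{Gr}^W_wH^i(X_n)=0$ whenever $w\le21$ and $w\ne2i$;*

*(b) if $i\ge12$, the Hodge type $(i,i-2)$ occurs in $H^i(X_n)$.*

*In particular, the cohomology of $X_n$ is pure in all degrees exactly when $n\le9$.*

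Twisted point counts therefore determine the representations $H^i(X_n)$ for all $n$ and $i\le10$. For $\sigma\in\mathfrak S_n$, let $N_\sigma(q)$ be the number of fixed points of $\sigma\circ\mathrm{Frob}_q$ on $X_n(\overline{\mathbb F}_q)$.

**Corollary 1.2.** *For each $n$ there is a number field $E$ such that, if $q$ is a power of a large enough prime that splits completely in $E$, then*
$$N_\sigma(q)=\sum_{i=0}^{10}(-1)^i\,\mathrm{Tr}\big(\sigma\mid H^i(X_n)\big)\,q^{2n-8-i}+O(q^{2n-19}).$$
*For $n\le9$ there is no error term.*

The untwisted counts for $n=8,9$ are known [Gly88, ISS95] and give the following. We do not carry out the twisted counts, so we do not tabulate the decompositions into irreducibles.

**Corollary 1.3.** *The Betti numbers of $X_8$ and $X_9$ are:*

| $i$ | $b_i(X_8)$ | $b_i(X_9)$ |
|---|---|---|
| 0 | 1 | 1 |
| 1 | 48 | 75 |
| 2 | 1003 | 2530 |
| 3 | 11877 | 50466 |
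| 4 | 86782 | 657739 |
| 5 | 398319 | 5835825 |
| 6 | 1113450 | 35563770 |
| 7 | 1719360 | 146288034 |
| 8 | 1116480 | 386505240 |
| 9 | 0 | 588921360 |
| 10 | 0 | 392936880 |

The map $X_n\to X_{n-1}$ stops being a fiber bundle at $n=7$, because three lines through pairs of points can become concurrent. We record such concurrences as part of the data and continue forgetting points. The idea of forgetting a point that lies on at most two special lines comes from Glynn's counting algorithm [Gly88]. For purity one must also control the cohomological degree of every term, and this restricts which points can be forgotten. We show that a suitable point exists until so little remains to be checked that a direct argument applies.

Part (a) is the main new content. It uses the classification of configurations of nine points [ISS95] and, only for weight $21$, the computer-assisted classification for ten points [IKK+25]. Part (b) rests on a K3 surface studied by Sink [Sin23], and its first step follows [KL26].

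## 2. Configurations and their weights

Varieties are complex and may be reducible. We use standard mixed Hodge theory [PS08]. In particular, $H^j_c(Y)$ has weights between $0$ and $j$, and the Hodge types $(p,q)$ of $H^i(Y)$ satisfy $p,q\le i$. The algebra $H^*(G)$ is exterior on generators of degrees $3,5$ and weights $4,6$.

We need a truncated form of the minimal purity of Dimca and Lehrer [DL97].

**Definition 2.1.** For integers $e$ and $r$, a variety $Y$ is *$(e,r)$-pure* if
$$\mathrm{Gr}^W_wH^j_c(Y)=0\quad\text{whenever } w>2(j-e)\text{ and } w\ge 2e-2r-1 .$$

If $Y$ is smooth of dimension $e$, this says by Poincaré duality that $\mathrm{Gr}^W_wH^i(Y)=0$ whenever $w<2i$ and $w\le2r+1$. So Theorem 1.1(a) asserts that $X_n$ is $(2n-8,10)$-pure. For singular $Y$, we will take $e$ to be the expected dimension.

Since $w\le j$, the condition is empty for $r<0$. For $r=0$ it concerns only $(j,w)=(2e-1,2e-1)$. For $r=1$ it also concerns
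$$(2e-3,2e-3),\qquad(2e-2,2e-3),\qquad(2e-2,2e-2).\tag{2.1}$$

**Lemma 2.2.** *Let $Y$ be $(e,r)$-pure.*

*(a) $Y$ is $(e,r-1)$-pure and $(e-1,r-1)$-pure, and $Y\times\mathbb A^1$ is $(e+1,r)$-pure.*

*(b) Let $D_1,\dots,D_m\subset Y$ be closed. If $D_S=\bigcap_{t\in S}D_t$ is $(e-|S|,r-|S|)$-pure for all nonempty $S$, then $Y\setminus\bigcup D_t$ is $(e,r)$-pure.*

*Proof.* Part (a) is immediate. For (b), use the spectral sequence of mixed Hodge structures
$$E_1^{p,q}=\bigoplus_{|S|=p}H^q_c(D_S)\ \Longrightarrow\ H_c^{p+q}\Big(Y\setminus\bigcup D_t\Big),\qquad D_\emptyset=Y.\qquad\square$$

**Lemma 2.3.** *If $Y$ is cut out by $m$ functions in a smooth affine variety $B$ of dimension $e+m$, then $H^j_c(Y)=0$ for $j<e$.*

*Proof.* The smooth variety $B\setminus Y$ is covered by $m$ affine open sets. Artin vanishing and duality give $H^j_c(B\setminus Y)=0$ for $j\le e$, and $H^j_c(B)=0$ for $j<e+m$. Apply the long exact sequence. $\square$

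The next two propositions will give Theorem 1.1(b).

**Proposition 2.4.** *There is an injection of mixed Hodge structures $H^*(X_n\times(\mathbb C^*)^2)\to H^*(X_{n+1})$.*

*Proof.* Put the first four points in standard position, with $p_1=[1:0:0]$, and write $p_{n+1}=[1:x:y]$. This embeds $X_{n+1}$ in $X_n\times(\mathbb C^*)^2$. A line joining two of the first $n$ points either misses $p_1$, or is $x=0$, $y=0$, or $y=\lambda x$ with $\lambda\ne0$. Hence, for a small enough continuous function $\epsilon>0$ on $X_n$, the set $\{|x|=\epsilon,\ |y|=\epsilon^2\}$ lies in $X_{n+1}$. This set is a deformation retract of $X_n\times(\mathbb C^*)^2$. $\square$

**Proposition 2.5** (cf. [KL26]). *The Hodge type $(12,10)$ occurs in $H^{12}(X_{10})$.*

*Proof.* Let $t_1,\dots,t_{10}$ be the triples
$$124,\ 138,\ 179,\ 237,\ 259,\ 350,\ 456,\ 480,\ 678,\ 690 .$$
Put the points $1,2,3,5$ in standard position. The configurations in which no triple other than the $t_j$ is collinear form a principal open subset of $\mathbb A^{12}$. Let $R_j$ be the locus where the collinear triples are exactly $t_1,\dots,t_j$. Then $R_0=X_{10}$, and $R_{10}$ is a dense open subset of a K3 surface [Sin23, Theorem 1.2]. So the type $(0,2)$ occurs in $H^2_c(R_{10})$.

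The union $R_j\cup R_{j+1}$ is cut out by $j$ functions in a smooth affine variety of dimension $12$. By Lemma 2.3, the connecting map $H^{11-j}_c(R_{j+1})\to H^{12-j}_c(R_j)$ is injective. Thus $H^2_c(R_{10})$ embeds in $H^{12}_c(X_{10})$, and duality gives the claim. $\square$

## 3. Forgetting points

### 3.1. Diagrams

**Definition 3.1.** A *diagram* $\Gamma$ consists of

- a finite set $K$ of at least four *marked points*;
- a finite set of *rays*, each based at a marked point;
- a set of *nodes*, as follows.

A *chord* is a two-element subset of $K$. The *lines* of $\Gamma$ are its chords and rays. The *support* of a chord is the chord itself, and that of a ray is its base point. A node is a set of at least three lines with pairwise disjoint supports, and two nodes have at most one line in common.

A *realization* of $\Gamma$ consists of points $(p_s)_{s\in K}$ in $\mathbb P^2$, no three collinear, and a line through $p_s$ for each ray based at $s$. The chord $\{s,t\}$ is realized by $\overline{p_sp_t}$. We require that all the lines be distinct and that the lines of each node be concurrent. Thus a line passes through $p_s$ exactly when $s$ is in its support. Let $X(\Gamma)$ be the variety of realizations modulo $G$. If there are no rays or nodes, then $X(\Gamma)=X_{|K|}$.

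A line is *used* if it belongs to a node. The *index* of a marked point is the number of used lines through it. Let $n,a,b,k$ be the numbers of marked points, rays, used chords and nodes. Let $a_0$ be the number of unused rays, and put $f=\sum_v|v|$, summed over the nodes. Define
$$e=2n-8+a-\sum_v(|v|-2),\qquad c=f-(a-a_0),$$
so that
$$e+c=2n+2k-8+a_0 .\tag{3.1}$$
We call $\Gamma$ *$r$-pure* if $X(\Gamma)$ is $(e,r)$-pure.

If the nodes are ignored, the realizations modulo $G$ form a principal open subset of $\mathbb A^{2n-8+a}$. A node $v$ imposes $|v|-2$ equations. So Lemma 2.3 gives
$$H^j_c(X(\Gamma))=0\quad\text{for }j<e.\tag{3.2}$$

A diagram is *reduced* if each ray lies in at least two nodes. In that case
$$c=f-a\ge a+b,\qquad a\le\tbinom k2,\qquad e=2n+2k-8-c.\tag{3.3}$$

**Lemma 3.2.** *Let $\Gamma'$ have at most four nodes. Let $\ell_1,\ell_2$ be lines with disjoint supports, and let $S$ be a nonempty set of other lines. Form $\Gamma_S$ by adding $\{\ell_1,\ell_2\}\cup S$ to the nodes, and repeatedly merging two sets that share at least two lines. Let $D_S\subset X(\Gamma')$ be the locus where $\ell_1\cap\ell_2$ lies on every line of $S$. If $D_S$ is nonempty, then $\Gamma_S$ is a diagram, $D_S=X(\Gamma_S)$, and*
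$$0\le e(\Gamma')-e(\Gamma_S)\le|S|.$$

*Proof.* Merging does not change the conditions imposed, since the lines are distinct. If one of the resulting sets contains two lines through a marked point $s$, then all its lines pass through $p_s$. This is impossible, since each set contains two lines with disjoint supports. So $\Gamma_S$ is a diagram with $X(\Gamma_S)=D_S$.

Adding the new set raises $\sum(|v|-2)$ by $|S|$, and merging does not raise it. This is the upper bound. For the lower bound, suppose a node $u$ of $\Gamma_S$ contains the nodes $v_1,\dots,v_m$ of $\Gamma'$, where $1\le m\le4$. Then
$$|u|-2\ \ge\ \sum_j(|v_j|-2)+2m-2-\tbinom m2\ \ge\ \sum_j(|v_j|-2).\qquad\square$$

### 3.2. Three moves

Each move replaces $\Gamma$ by finitely many *successors* $\Delta$. Each successor has a *cost* $\gamma\ge0$ and satisfies
$$e(\Delta)\le e(\Gamma)-\gamma,\qquad c(\Delta)\le c(\Gamma)+\gamma.\tag{3.4}$$
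Moreover, if every successor is $(r-\gamma)$-pure, then $\Gamma$ is $r$-pure.

**Move 1: forgetting a marked point.** Let $\Gamma$ be reduced with $n\ge5$ and $k\le3$. Let $s$ be a marked point of index at most $2$ that carries no ray. Choose two chords $\ell_1,\ell_2$ through $s$, among them all the used ones. Form $\Gamma'$ by deleting $s$ and turning $\ell_1,\ell_2$ into rays at their other endpoints. We recover $p_s$ as $\ell_1\cap\ell_2$. Hence $X(\Gamma)$ is the open subset of $X(\Gamma')$ where this point lies on no other line of $\Gamma'$.

**Move 2: forgetting a ray that lies in one node.** Let $k\le4$, and let $\rho$ be a ray at $s$ that lies in exactly one node $v$. Choose two other lines $\ell_1,\ell_2\in v$. Form $\Gamma'$ by deleting $\rho$, and discarding $v$ if only two lines remain in it. We recover $\rho$ as the line joining $p_s$ to $\ell_1\cap\ell_2$. Hence $X(\Gamma)$ is the open subset of $X(\Gamma')$ where $\ell_1\cap\ell_2$ lies on no line of $\Gamma'$ through $s$.

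In both moves $e(\Gamma')=e(\Gamma)$. The successors are $\Gamma'$, with cost $0$, and the diagrams $\Gamma_S$, with cost $e(\Gamma)-e(\Gamma_S)$. Here $S$ runs over the nonempty sets of excluded lines with $D_S\neq\emptyset$. The assertion about purity follows from Lemmas 2.2 and 3.2.

For (3.4) it suffices to check that the right side of (3.1) does not increase. Move 1 removes a marked point, and creates either at most two unused rays or at most one node. Move 2 never increases $k$. It creates unused rays only when $v$ is discarded and not replaced, and then it creates at most two.

**Move 3: forgetting an unused ray.** Delete an unused ray to obtain $\Gamma'$. Then $X(\Gamma)$ is the complement of finitely many disjoint sections in $X(\Gamma')\times\mathbb A^1$. Also $e(\Gamma')=e(\Gamma)-1$ and $c(\Gamma')=c(\Gamma)$. By Lemma 2.2 we may take $\Gamma'$ as the only successor, with cost $0$.

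**Lemma 3.3.** *Let $\Gamma$ and $s$ be as in Move 1, and let $\iota$ be the index of $s$. There are finitely many reduced diagrams $\Delta$, with costs $\gamma\ge0$ satisfying (3.4), such that:*

*(a) each $\Delta$ has $n-1$ marked points and at most $k+1$ nodes;*

*(b) if $\Delta$ has $k+1$ nodes, then $\gamma\ge3-\iota$;*

*(c) if each $\Delta$ is $(r-\gamma)$-pure, then $\Gamma$ is $r$-pure.*

*Proof.* Apply Move 1, and then Moves 2 and 3 as long as possible, adding the costs. Forget first those $2-\iota$ of the rays $\ell_1,\ell_2$ that were unused chords of $\Gamma$. Each of these lies in at most one node. Parts (a) and (c) are clear.

Suppose $\Delta$ has $k+1$ nodes. Then Move 1 created a new node $u=\{\ell_1,\ell_2\}\cup S$ at cost $|S|$, and no later move lowered the number of nodes. So each of the $2-\iota$ rays was either dropped from $u$ at cost $0$, or replaced in $u$ by another line at cost $1$. At least three lines remain in $u$, so $\iota+\gamma\ge3$. $\square$

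### 3.3. The induction

The base cases are supplied by the following result, which we prove in Section 4.

**Proposition 3.4.** *Let $\Gamma$ be reduced with at most four nodes. If $c\le10$, then $\Gamma$ is $0$-pure. If $c\le9$, then $\Gamma$ is $1$-pure.*

Put $(\kappa_0,\kappa_1,\kappa_2,\kappa_3,\kappa_4)=(0,3,6,8,9)$. Call a pair $(\Gamma,\kappa)$ *admissible* if $\Gamma$ is reduced, $k\le4$, $c\le\kappa$, and either $e\le2$ or $\kappa\ge\kappa_k$.

**Proposition 3.5.** *If $(\Gamma,\kappa)$ is admissible, then $\Gamma$ is $(10-\kappa)$-pure.*

*Proof.* For $\kappa\ge11$ there is nothing to prove, and for $\kappa=9,10$ this is Proposition 3.4. Suppose $\kappa\le8$ and $e\le2$. Then $\Gamma$ is $1$-pure. The remaining conditions have $w\le2e-4\le0$, hence $w=0$ and $j<e$. They hold by (3.2).

So assume $\kappa\le8$ and $e\ge3$, and argue by induction on $n$. We have $k\le3$, so $a\le k$ and $c\ge3k-a\ge2k$. By (3.3),
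$$2n\ge11+c-2k\ge11+a+b-2k.\tag{3.5}$$
In particular $n\ge6$.

At least $n-a$ marked points carry no ray. If all of them had index at least $3$, then $2b\ge3(n-a)$. Together with (3.5) this would give $b\ge33-3a-6k$, and so
$$c\ge a+b\ge33-2a-6k\ge9,$$
contradicting $c\le\kappa$. Hence, if we choose $s$ of least index $\iota$ among the points carrying no ray, then $\iota\le2$.

Apply Lemma 3.3 to $s$. It suffices to show that each $(\Delta,\kappa+\gamma)$ is admissible. This is clear if $\Delta$ has at most $k$ nodes or if $e(\Delta)\le2$. Otherwise $\gamma\ge3-\iota$ and $e\ge6-\iota$. We check that $\kappa+3-\iota\ge\kappa_{k+1}$.

- If $\iota=0$ or $k=3$, this follows from $\kappa\ge\kappa_k$. Note that $k=0$ forces $\iota=0$.
- If $k=1$ and $\iota>0$, then the chords of the single node partition $K$. So $\iota=1$, $n=2c$ and $e=3c-6$. Since $e\ge5$, we get $\kappa\ge c\ge4$.
- If $k=2$ and $\iota=1$, then $\kappa+2\ge8$.
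- If $k=2$ and $\iota=2$, then $2b\ge2(n-a)$, so $n\le c$ and $e\le c-4$. Since $e\ge4$, we get $\kappa\ge c\ge8$. $\square$

### 3.4. Proof of Theorem 1.1 and its corollaries

*Proof of Theorem 1.1.* For (a), apply Proposition 3.5 to the diagram with $n$ marked points and no rays or nodes, with $\kappa=0$. If $i\le11$, every weight below $2i$ is at most $21$. So $H^i(X_n)$ has weight $2i$, and therefore type $(i,i)$.

For (b), Proposition 2.4 embeds $H^{12}(X_{10})\otimes H^{i-12}((\mathbb C^*)^{2n-20})$ in $H^i(X_n)$. The second factor is nonzero of type $(i-12,i-12)$. Now apply Proposition 2.5. $\square$

*Proof of Corollary 1.2.* We follow [CEF14, DO21]. Choose a simple normal crossing compactification of $X_n$ over a number field $E$, such that all components of all boundary strata are defined over $E$. The space $\mathrm{Gr}^W_{2i}H^i(X_n)$ embeds in $H^0(D^{(i)})(-i)$, where $D^{(i)}$ is the disjoint union of the $i$-fold intersections of boundary components. So for $q$ as in the statement, Frobenius acts on its $\ell$-adic realization by $q^i$.

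Now apply the Grothendieck–Lefschetz trace formula and Poincaré duality. By Theorem 1.1(a), the weights up to $21$ contribute the displayed sum. The higher weights contribute $O(q^{2n-19})$, and they do not occur when $n\le9$. $\square$

*Proof of Corollary 1.3.* Enlarge $E$ to contain $\sqrt{-1}$, $\sqrt{-3}$ and $\sqrt5$. For the resulting $q$, the formulas of [Gly88, ISS95], reproduced in [KKL+17, §1], read
$$\begin{aligned}
\#X_8(\mathbb F_q)={}&(q-5)(q^7-43q^6+788q^5-7937q^4+47097q^3\\&\qquad-162834q^2+299280q-222960)+1680,\\
\#X_9(\mathbb F_q)={}&q^{10}-75q^9+2530q^8-50466q^7+657739q^6-5835825q^5\\&+35563770q^4-146288034q^3+386490120q^2-588513120q\\&+389442480+1680(9q^2-243q+1684)+665280 .
\end{aligned}$$
Compare coefficients with Corollary 1.2. $\square$

## 4. Incidence varieties

It remains to prove Proposition 3.4. Let $A_j(Y)$ be the dual of $\mathrm{Gr}^W_jH^j_c(Y)$, that is, the lowest weight part of Borel–Moore homology. We use the following standard properties.

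- For $Z\subset Y$ closed, the sequence $A_j(Z)\to A_j(Y)\to A_j(Y\setminus Z)\to0$ is exact.
- A surjection of projective varieties induces a surjection on $A_j$.
- Chern classes act on $A_*$, and the projective bundle and Künneth formulas hold. In particular, $A_j(G\times V)\cong A_{j-16}(V)$.
- If $\dim Y\le d$, then $A_{2d-1}(Y)$ is the sum of the groups $H_{2d-1}$ of smooth projective models of the $d$-dimensional components of $Y$.

An *incidence structure* $\Lambda$ consists of finite sets $P$ of points and $L$ of lines, and a set $I\subset P\times L$ of incidences. Let $Y(\Lambda)\subset(\mathbb P^2)^P\times(\mathbb P^{2\vee})^L$ be the closed subvariety where these incidences hold. Points may coincide, and so may lines. The expected dimension of $Y(\Lambda)$ is
$$d(\Lambda)=2|P|+2|L|-|I|.$$

### 4.1. Nine and ten lines

For a configuration of distinct points, call a line *full* if it contains at least three of them. We quote two classification results.

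**(C9)** ([ISS95]; see the table in [KKL+17, §1] and [IKK+25, §1.1].) Consider a collinearity pattern on at most nine points in which every point lies on at least three full lines. Unless it is the Pappus configuration, its space of realizations modulo $G$ has dimension at most one, and all its components are rational.

**(C10)** ([IKK+25, Theorem 1.1].) Consider the subvariety of $(\mathbb P^2)^{10}$ on which certain prescribed subsets are collinear. Each of its components is rational, or birational to the product of $G$ with a genus one curve or a K3 surface.

**Lemma 4.1.** *If $\Lambda$ has at most nine points or at most nine lines, then no odd weight occurs in $H^*(Y(\Lambda))$.*

*Proof.* Call a variety *even* if its compactly supported cohomology has no odd weights. If two of $Y$, $Z$, $Y\setminus Z$ are even, with $Z$ closed, then so is the third. Projective bundles over even varieties are even.

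By projective duality we may assume $|P|\le9$. Stratify $(\mathbb P^2)^P$ according to which points coincide and which triples are collinear. Over each stratum, $Y(\Lambda)$ is empty or a fiber product of projective bundles. Each stratum is isomorphic to a variety $R(M)$ of tuples of at most nine distinct points whose set of collinear triples is exactly $M$. So it suffices to show that each nonempty $R(M)$ is even. We use induction on the number of points, and then descending induction on $|M|$.

Suppose some point $p$ lies on at most two full lines. Let $M-p$ be the pattern of the other points. The positions of a point on these full lines form a projective bundle over $R(M-p)$. This bundle is stratified by $R(M)$, by varieties $R(M')$ with $M'\supsetneq M$, and by copies of $R(M-p)$ where $p$ coincides with another point. Hence $R(M)$ is even.

The same argument applies to the Pappus configuration, since by Pappus's theorem the three lines through $p$ are concurrent on all of $R(M-p)$. In the remaining cases, (C9) shows that $R(M)$ is the product of $G$ with an even variety. $\square$

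**Lemma 4.2.** *If $\Lambda$ has ten lines, each incident with exactly three points, then $A_j(Y(\Lambda))=0$ for all odd $j\ge2d(\Lambda)-1$.*

*Proof.* A point on no line contributes a factor $\mathbb P^2$ to $Y(\Lambda)$ and $2$ to $d(\Lambda)$, so we may discard such points. By Lemma 4.1 we may assume $|P|\ge10$, and we may replace $Y(\Lambda)$ by the open subset $U$ where the ten lines are distinct.

Suppose a point $p$ lies on a line $\ell$ and on at most one other line. Then $U$ is a projective bundle over an open subset of $Y(\Lambda-p)$. In $\Lambda-p$ the line $\ell$ has two points. Forgetting $\ell$ is an isomorphism where these points differ, and a $\mathbb P^1$-bundle where they coincide. The two bases are, respectively, an open subset of an incidence variety with nine lines, and an incidence variety with nine lines. By Lemma 4.1, $A_j(U)=0$ for all odd $j$.

Otherwise there are exactly ten points, each on three lines, and $d(\Lambda)=10$. By Lemma 4.1 we may pass to the open subset $C\subset U$ where the points are also distinct. Assume $C\ne\emptyset$. The incidence graph is then cubic without $4$-cycles. Each of its components has at least seven points, so it is connected.

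Drop one incidence, and let $C'\supset C$ be the corresponding variety of distinct points and distinct lines. Every nonempty subgraph of the new graph has a vertex of degree at most two. So $C'$ is built from a point by repeatedly taking an open subset of a projective bundle. It is therefore irreducible of dimension $11$, and $A_j(C')=0$ for odd $j$.

If $C=C'$, we are done. If not, then $\dim C\le10$, and only $j=19$ remains. The points determine the lines, so $C$ is open in a variety as in (C10). Each ten-dimensional component of $C$ is thus rational, or birational to the product of $G$ with a K3 surface. Its smooth projective model has $b_1=0$, so $A_{19}(C)=0$. $\square$

### 4.2. Odd weights

Now let $\Gamma$ be reduced with at most four nodes. Let $\Lambda$ be the incidence structure whose points are the marked points and the nodes of $\Gamma$, and whose lines are the used lines. Write $|\ell|$ for the number of points on a line $\ell$. Then
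$$|\ell|\ge3,\qquad c=\sum_\ell(|\ell|-2),\qquad d:=d(\Lambda)=e+8 .$$
So $\Lambda$ has at most $c$ lines, and if it has exactly $c$, then each has exactly three points.

The variety $\widetilde X\cong G\times X(\Gamma)$ of realizations of $\Gamma$ is open in $Y=Y(\Lambda)$. Since $H^{16}_c(G)=\mathbb Q(-8)$, it suffices by (2.1) to prove:

1. $A_{2d-1}(\widetilde X)=0$ if $c\le10$;
2. $A_{2d-3}(\widetilde X)=0$ if $c\le9$;
3. $\mathrm{Gr}^W_{2d-3}H^{2d-2}_c(\widetilde X)=0$ if $c\le9$;
4. $A_{2d-2}(\widetilde X)=0$ if $c\le9$.

Since $A_j(\widetilde X)$ is a quotient of $A_j(Y)$, statements 1 and 2 follow from Lemmas 4.1 and 4.2.

For statement 3, put $Z=Y\setminus\widetilde X$ and consider
$$H^{2d-3}(Z)\to H^{2d-2}_c(\widetilde X)\to H^{2d-2}(Y).$$
The last term has no odd weights, so it suffices to show that $A_{2d-3}(Z)=0$. The variety $Z$ is covered by the images of varieties $Y(\Lambda')$, where $\Lambda'$ is obtained from $\Lambda$ in one of three ways:

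- adding a line through three marked points;
- making a ray incident with a second marked point;
- identifying two rays.

Each $\Lambda'$ either has at most nine lines, or satisfies the hypothesis of Lemma 4.2 with $d(\Lambda')=d-1$. In both cases $A_{2d-3}(Y(\Lambda'))=0$, as required.

### 4.3. Divisor classes

We turn to statement 4, so $c\le9$. For a point or line $x$ of $\Lambda$, let $h_x$ be the hyperplane class of the corresponding factor.

All the $h_x$ vanish on $\widetilde X$. Indeed, the nonvanishing of determinants gives $h_s+h_t+h_u=0$ for any three marked points, so $h_s=0$ because $n\ge4$. Every line $\ell$ misses some marked point $s$, so $h_\ell=-h_s=0$. A node is the intersection of two distinct lines $\ell,\ell'$, so its class is $h_\ell+h_{\ell'}=0$.

Call two points, or two lines, *separated* if they are distinct everywhere on $\widetilde X$. Any two lines are separated, and so are any two points that are not both nodes. Two nodes that lie on different lines through a common marked point are also separated.

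Repeatedly delete from $\Lambda$ an element that has at most one neighbor, or that has exactly two neighbors which are separated. Let $\Lambda^*$ be the structure that remains. Put $d^*=d(\Lambda^*)$, and let $U$ be the image of $\widetilde X$ in $Y(\Lambda^*)$.

At each deletion, the image of $\widetilde X$ is open in a projective bundle over its next image. Hence all these images are open, and the relative dimension of each bundle is the drop in $d$. Write
$$\overline A_j(U)=A_j(U)\Big/\sum_x h_x\cap A_{j+2}(U).$$
By the projective bundle formula and the vanishing of the $h_x$ on $\widetilde X$, the group $A_{2d-2}(\widetilde X)$ is a quotient of $\overline A_{2d^*-2}(U)$. We show that the latter is zero.

This is clear if $\Lambda^*$ is empty. Otherwise every point of $\Lambda^*$ lies on at least three lines. Every line of $\Lambda^*$ either has at least three points or is *short*, meaning that its points are exactly two nodes that are not separated.

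#### 4.3.1. No marked point remains

There are at most four nodes, and two nodes share at most one line. So $\Lambda^*$ consists of four nodes and six short lines joining them in pairs, and $d^*=8$.

The six lines are distinct on $U$. Hence the nodes either all coincide or are in general position. The locus of general position is empty or isomorphic to $G$, and $A_{14}(G)=0$. The closed locus where the nodes coincide is open in the eight-dimensional variety of a point and six lines through it. Its $A_{14}$ is spanned by the classes $h_x$. Thus $\overline A_{14}(U)=0$.

#### 4.3.2. A marked point remains

A marked point of $\Lambda^*$ is joined to at least six other points, of which at most four are nodes. So $\Lambda^*$ has at least three marked points. These lie on at least six lines, none of them short.

Let $m$ be the number of points of $\Lambda^*$, let $a^*$ be the number of short lines, and let $c^*=\sum(|\ell|-2)$, computed in $\Lambda^*$. Each short line had at least three points in $\Lambda$. Using this and counting incidences, we get
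$$c^*\ge6,\qquad c^*+a^*\le9,\qquad 3m\le3c^*+2a^*,\qquad d^*=2m-c^*.$$
Therefore $d^*\le c^*+2\lfloor2a^*/3\rfloor$. So $d^*\le9$ unless $(a^*,c^*,m)=(3,6,8)$.

We claim that $U\cong G\times V$ for some variety $V$. If four marked points remain, put them in standard position. If only three remain, each lies on a line missing the other two, and the intersection of two such lines, through different marked points, completes a projective frame. Thus $A_{2d^*-2}(U)\cong A_{2d^*-18}(V)$, which vanishes if $d^*\le8$.

If $d^*=9$, then $m\ge8$, so at least four marked points remain. Every component of $V$ has dimension at least $d^*-8=1$. On the other hand, $V$ contains no complete curve: each marked point and each line moves in an affine chart, and the nodes are intersections of lines. Hence $H^0_c(V)=0$, that is, $A_0(V)=0$.

#### 4.3.3. The case $(a^*,c^*,m)=(3,6,8)$

Here $d^*=10$, and all the inequalities above are equalities. So every point lies on exactly three lines, and there are six lines with three points each. A line has at most two marked points, so there are exactly four marked points and four nodes. The six lines are the chords of the resulting quadrangle, and each contains one node.

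A node lies on at most two of these chords, so some node $v$ lies on two opposite chords. Its third line is short and joins it to a node $v'$. If $v'$ lay on one of the six chords, that chord would meet a chord of $v$ at a marked point, and $v'$ would be separated from $v$. So $v'$ lies on none of them. The other three nodes are then the diagonal points of the quadrangle, and short lines $\ell_1,\ell_2,\ell_3$ join $v'$ to them.

Consequently $V$ is open in the blowup of $\mathbb P^2$ at the three diagonal points. The second cohomology of this surface is spanned by $h_{v'}$ and the classes $h_{\ell_j}=h_{v'}-E_j$, where the $E_j$ are the exceptional curves. So $\overline A_{18}(U)=0$.

This proves statement 4, and with it Proposition 3.4 and Theorem 1.1. $\square$

**Remark 4.3.** If Proposition 3.5 is run with $9-\kappa$ in place of $10-\kappa$, then Lemma 4.2 is never needed. So purity for $i\le10$, and in particular for $n\le9$, does not depend on (C10).
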